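\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[A sharp weighted H\"ormander multiplier theorem]{A sharp weighted version of the H\"ormander Multiplier Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grafakos and Slav\'ikov\'a proved the H\"ormander multiplier theorem for symbols with $s$ derivatives in the Lorentz space $L^{n/s,1}(\Rn)$. Under the same hypothesis, and for the same $p$ and $s$, we prove their inequality with an arbitrary weight on the left and its $L^q(\log L)^\beta$ maximal function on the right, and we determine exactly which $q$ and $\beta$ are admissible. The proof rests on a two-weight $L^2$ estimate with no loss of smoothness.
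\end{abstract}

\maketitle

\section{Introduction}

A bounded function $\si$ on $\Rn$ determines the operator $T_\si f=(\si\wh f\,)^\vee$, where $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. H\"ormander~\cite{H} showed that $T_\si$ is bounded on $L^p(\Rn)$, $1<p<\infty$, if the rescaled dyadic pieces of $\si$ have, uniformly, more than $n/2$ derivatives in $L^2$. Calder\'on and Torchinsky~\cite{CT} showed that fewer derivatives suffice for a given $p$; see also~\cite{GHHN}.

To state the sharp form of these results, fix a Schwartz function $\Psi$ such that $\wh\Psi$ is supported in $\{1/2<|\xi|<2\}$ and $\sum_{j\in\Z}\wh\Psi(2^{-j}\xi)=1$ for $\xi\ne0$. For $0<s<n$ put
$$
\|m\|_X=\big\|(I-\Delta)^{\frac s2}m\big\|_{L^{\frac ns,1}(\Rn)},\qquad K(\si)=\sup_{j\in\Z}\big\|\wh\Psi\,\si(2^j\cdot)\big\|_X .
$$
Throughout the paper we write
$$
\theta=\frac sn,\qquad \delta=\Big|\frac1p-\frac12\Big| .
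$$
Grafakos and Slav\'ikov\'a~\cite{GS} proved that
\begin{equation}\label{E:GS}
\|T_\si f\|_{L^p}\le CK(\si)\|f\|_{L^p}\qquad\text{if } 1<p<\infty \text{ and } \delta<\theta .
\end{equation}
The indices here are best possible. Grafakos and Park~\cite{GP}, who extended~\eqref{E:GS} to Hardy spaces, showed that no larger Lorentz space can be used, and Slav\'ikov\'a~\cite{Sl} showed that~\eqref{E:GS} fails when $\delta=\theta$.

An $L^p$ bound is strengthened by an inequality of Fefferman--Stein type, in which an arbitrary weight on the left is controlled by a maximal function on the right. By a weight we mean a nonnegative locally integrable function. Let $\av w_E$ denote the mean of $w$ over $E$. For a Young function $\Phi$ let
$$
\|w\|_{\Phi,E}=\inf\{\lambda>0:\av{\Phi(w/\lambda)}_E\le1\},\qquad M_\Phi w(x)=\sup_{Q\ni x}\|w\|_{\Phi,Q},
$$
where $Q$ runs over cubes with sides parallel to the axes. For $q\ge1$ and $\beta\ge0$ we put $\Phi_{q,\beta}(t)=t^q\log^\beta(e+t)$ and $M_{q,\beta}=M_{\Phi_{q,\beta}}$. Thus $M=M_{1,0}$ is the Hardy--Littlewood maximal operator.

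Following C\'ordoba and Fefferman~\cite{CF} and Wilson~\cite{W}, P\'erez~\cite{P1} proved that Calder\'on--Zygmund operators map $L^p(M_{1,\beta}w)$ to $L^p(w)$ when $\beta>p-1$. Weighted inequalities for multipliers of finite smoothness can be found in~\cite{KW,MWY,LMRT,BB}. Closest to our work is a theorem of Seeger~\cite{Se}. For $s<n/2$ it gives an $L^2$ inequality between square functions of $T_\si f$ and $f$, with the weights $w$ and $M_{n/(2s),0}w$, when $X$ is replaced by the Besov space $B^s_{n/s,1}$. Beltran, Roos and Seeger~\cite{BRS} proved endpoint sparse bounds under conditions of the same kind. These conditions require summability over the spatial scales of the kernel. They follow from $K(\si)<\infty$ only after $s$ has been lowered; see~\cite{ST} for the relevant embeddings.

In this paper we find the sharp weighted form of~\eqref{E:GS} in its whole range. Define $q$ and $\beta_0$ as follows.
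\begin{equation}\label{E:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|c}
 & \text{range} & q & \beta_0\\ \hline
\mathrm{I} & p<2,\ s<n/p & 1/(p\theta) & \delta/\theta\\
\mathrm{II} & p<2,\ s=n/p & 1 & 1\\
\mathrm{III} & p<2,\ s>n/p & 1 & p/2\\
\mathrm{IV} & p\ge2,\ s<n/2 & 1/(p(\theta-\delta)) & \delta/(\theta-\delta)\\
\mathrm{V} & p\ge2,\ s\ge n/2 & 1 & p-1
\end{array}
\end{equation}

\begin{theorem}\label{T:main}
Let $1<p<\infty$ and $0<s<n$ satisfy $|\frac1p-\frac12|<\frac sn$, and let $q$, $\beta_0$ be given by~\eqref{E:table}. If $\beta>\beta_0$, then there is a constant $C$ such that
\begin{equation}\label{E:main}
\int_{\Rn}|T_\si f|^p\,w\le C\,K(\si)^p\int_{\Rn}|f|^p\,M_{q,\beta}w
\end{equation}
for all symbols $\si$, all weights $w$ and all Schwartz functions $f$. If $p=2$ and $s<n/2$, this is also true for $\beta=\beta_0=0$. In every other case there is no such constant for $\beta=\beta_0$.
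\end{theorem}

The choice $w=1$ gives~\eqref{E:GS}. Up to constants, the operators $M_{q,\beta}$ increase with the lexicographic order of $(q,\beta)$, so the theorem decides~\eqref{E:main} for all of them. Row V says that for $p\ge2$ exactly $n/2$ derivatives suffice for P\'erez's inequality. Rows I--III show that for $p<2$ no $s<n$ suffices for it.

We deduce Theorem~\ref{T:main} from the following result. Here and below $0/0=0$.

\begin{theorem}\label{T:two}
Let $0<s<n$ and let $w,u$ be weights. Consider the inequality
\begin{equation}\label{E:two}
\int_{\Rn}|T_\si f|^2\,w\le CA^2K(\si)^2\int_{\Rn}\frac{|f|^2}{u},\qquad f\in L^2(\Rn).
\end{equation}

{\rm(a)} Let $\ve>0$ and $\Phi=\Phi_{1,1+\ve}$. Suppose that
\begin{equation}\label{E:bump}
\|w\|_{\Phi,E}\,\|u\|_{\Phi,F}\le A^2\Big(\frac{|Q|}{|E|}\Big)^{\frac{2s}n}
\end{equation}
for all cubes $Q$ and all measurable $E,F\subset Q$ with $|E|=|F|>0$. Then~\eqref{E:two} holds with $C=C(n,s,\Psi,\ve)$.

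{\rm(b)} If $u=1/w$, then~\eqref{E:two} holds with $C=C(n,s,\Psi,A)$ provided that, for the same $Q,E,F$,
\begin{equation}\label{E:cond}
\av w_E\,\av u_F\le A^2\Big(\frac{|Q|}{|E|}\Big)^{\frac{2s}n}.
\end{equation}

{\rm(c)} Conversely, if~\eqref{E:two} holds for all $\si$, then~\eqref{E:cond} holds, up to a constant factor, whenever $E,F\subset Q$ are cubes of equal size.
\end{theorem}

For $E=F=Q$, condition~\eqref{E:cond} is the $A_2$ condition, and~\eqref{E:bump} is the bump condition known to suffice for Calder\'on--Zygmund operators~\cite{L,NRTV}. Part (c) shows that the exponent $2s/n$ is exact. We do not obtain a characterization of the pairs $(w,u)$, since (c) concerns only cubes.

As no smoothness is lost, we also get a substitute for~\eqref{E:GS} on the line where it fails. Under the Besov condition mentioned above, this bound is due to Seeger~\cite{Se}, who also derived it from a weighted inequality.

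\begin{cor}\label{C:line}
If $0<s<n/2$ and $\frac1p-\frac12=\frac sn$, then $\|T_\si f\|_{L^{p,2}}\le CK(\si)\|f\|_{L^p}$ for all Schwartz functions $f$.
\end{cor}

\begin{example}
Let $\mu,\nu$ be nonzero finite positive measures, let $0\le a,b<1$, and let $a+b\le2s/n$. If $K(\si)<\infty$, then $T_\si$ is bounded on $L^2\big((M\mu)^a(M\nu)^{-b}\big)$.
\end{example}

To see this, split $\mu$ into its parts inside and outside $3Q$ and apply Kolmogorov's inequality to the first part. This gives $\av{(M\mu)^a}_E\le C(|Q|/|E|)^a\inf_Q(M\mu)^a$ for $E\subset Q$. Together with the same bound for $\nu$, it yields~\eqref{E:cond}. Dirac masses give the weights $|x|^\alpha$ with $|\alpha|<n$ and $|\alpha|\le2s$, and by part (c) the condition $|\alpha|\le 2s$ cannot be relaxed.

\section{The main estimate}

The aim of this section is Theorem~\ref{T:single}, which treats a single symbol $m\in X$ under condition~\eqref{E:cond}. Three lemmas precede it.

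We use some standard properties of $X$. It embeds into $L^\infty$, see~\cite[Section 3]{GS}. By real interpolation from the Lebesgue case, multiplication by a smooth function with bounded derivatives is bounded on $X$, and $\|m\|_X\approx\|m\|_{L^{n/s,1}}+\|(-\Delta)^{s/2}m\|_{L^{n/s,1}}$. The last term is invariant under dilations. Consequently,
\begin{align}
\|m(\lambda(\cdot-\xi_0))\|_X&\le C\|m\|_X,&&\lambda\ge1/2,\ \xi_0\in\Rn,\label{E:dil}\\
\|\rho\,\si(\lambda\cdot)\|_X&\le C_\rho K(\si),&&\lambda>0,\ \rho\in C_c^\infty(\Rn\setminus\{0\}).\label{E:loc}
\end{align}

Let $\cR_k$ consist of the cubes $R=2^k(a+[0,3)^n)$, $a\in\Z^n$, and let $\cR=\bigcup_{k\in\Z}\cR_k$. For such a cube we put $k(R)=k$ and $\eta_R(x)=\eta(2^{-k}x-a)$, for any function $\eta$. A \emph{cutoff} is a smooth function with values in $[0,1]$ and support in $(0,3)^n$. We split $\cR$ into $3^n$ \emph{grids} according to the class of $(-1)^ka$ modulo $3\Z^n$. In each grid $\cG$, the family $\cG_k=\cG\cap\cR_k$ is a partition of $\Rn$ that refines $\cG_{k+1}$; this is the three lattice construction, see~\cite{LN}. We denote the parent of $R$ in its grid by $R^+$.

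For the next three lemmas, fix a grid $\cG$, an integer $k_1$, and a set $\Omega\subset\Rn$ of finite positive measure. Put
$$
\tau=1/|\Omega|,\qquad \cA=\{R\in\cG: |R|\ge\tau,\ k(R)\le k_1\}.
$$
For a weight $w$ and $R\in\cA$ let
$$
w_\tau(R)=\sup\{\av w_E:E\subset R,\ |E|=\tau\}.
$$
A \emph{majorant} of $w$ is a function $N:\cA\to(0,\infty)$ which is nondecreasing with respect to inclusion and satisfies $N\ge w_\tau$. If $\lambda\ge N(R)$, then $|R\cap\{w>\lambda\}|<\tau$, so the integral of $w$ over this set is at most $\tau\lambda$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:top}
\Big(\int_{R\cap\{w>\lambda\}}|g|\Big)^2\le\tau\lambda\int_R\frac{|g|^2}w,\qquad \lambda\ge N(R).
\end{equation}
We single out the cubes at which $N$ grows:
$$
\cF(N)=\{R\in\cA: k(R)<k_1,\ N(R^+)\ge2^sN(R)\}.
$$

\begin{lemma}\label{L:maj}
If~\eqref{E:cond} holds with $A=1$, then $w$ and $u$ have majorants $N_w$ and $N_u$ such that
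\begin{equation}\label{E:prod}
N_w(R)N_u(R)=(|R|/\tau)^{2\theta},\qquad R\in\cA .
\end{equation}
Every $R\in\cA$ with $k(R)<k_1$ belongs to $\cF(N_w)\cup\cF(N_u)$.
\end{lemma}

\begin{proof}
Put $D(R)=(|R|/\tau)^{2\theta}$. Then $w_\tau u_\tau\le D$ and $D(R^+)=2^{2s}D(R)$. On the cubes with $k(R)=k_1$ choose any positive numbers $N_w\ge w_\tau$ and $N_u\ge u_\tau$ with product $D$. Proceed downwards by setting
$$
N_w(R)=\max\{w_\tau(R),2^{-2s}N_w(R^+)\},\qquad N_u(R)=D(R)/N_w(R).
$$
Since $w_\tau(R)\le w_\tau(R^+)$, we have $w_\tau(R)\le N_w(R)\le N_w(R^+)$. Moreover, $N_u(R)$ is the minimum of $D(R)/w_\tau(R)\in(0,\infty]$ and $N_u(R^+)$, and both of these are at least $u_\tau(R)$. The last assertion follows from $D(R^+)=2^{2s}D(R)$.
\end{proof}

The first of our two embeddings involves all cubes.

\begin{lemma}\label{L:square}
Let $\gamma_k\ge0$, $k\in\Z$, be functions that vanish outside $\Omega$ and satisfy
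\begin{equation}\label{E:gamma}
\sum_k\gamma_k(\xi+2^{-k}z)^2\le(1+|z|)^{4n+4},\qquad \xi,z\in\Rn .
\end{equation}
If $N$ is a majorant of $w$, $\eta$ is a cutoff and $g\in L^2$, then
$$
\sum_{R\in\cA}\frac1{N(R)}\int\gamma_{k(R)}^2\,|\wh{\eta_Rg}|^2\le C(\eta)\int\frac{|g|^2}w .
$$
\end{lemma}

\begin{proof}
For $h\in L^2$ and $R=2^k(a+[0,3)^n)$ we have
$$
\wh{\eta_Rh}(\xi)=\int\wh\eta(z)\,\wh h(\xi-2^{-k}z)\,e^{-2\pi ia\cdot z}\,dz .
$$
Periodization in $z$, Parseval's identity and the Cauchy--Schwarz inequality give
$$
\sum_{R\in\cR_k}|\wh{\eta_Rh}(\xi)|^2\le C\int|\wh\eta(z)|\,|\wh h(\xi-2^{-k}z)|^2\,dz .
$$
Hence, by~\eqref{E:gamma},
\begin{equation}\label{E:unw}
\sum_{R\in\cR}\int\gamma_{k(R)}^2|\wh{\eta_Rh}|^2\le C\|h\|_{L^2}^2 .
\end{equation}
For the cubes with $2^{l-1}<N(R)\le2^l$, split $g=g_l+(g-g_l)$, where $g_l=g\chi_{\{w\le2^l\}}$. By~\eqref{E:unw}, the functions $g_l$ contribute at most
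$$
C\sum_{l\in\Z}2^{-l}\int_{\{w\le2^l\}}|g|^2\le C\int\frac{|g|^2}w .
$$
By~\eqref{E:top}, the squared modulus of the Fourier transform of $\eta_R(g-g_l)$ is at most $2\tau N(R)\int_R|g|^2/w$. So these terms contribute at most $C\tau\sum_k\|\gamma_k\|_{L^2}^2\int|g|^2/w$. Finally, $\sum_k\gamma_k^2\le\chi_\Omega$ by~\eqref{E:gamma} with $z=0$, and $\tau|\Omega|=1$.
\end{proof}

On the cubes where $N$ grows, square summability in $k$ is not needed. Let $\Omega_k$ be the union of all standard dyadic cubes of side $2^{-k}$ contained in $\Omega$.

\begin{lemma}\label{L:carleson}
If $N$ is a majorant of $w$, $\eta$ is a cutoff and $g\in L^2$, then
$$
\sum_{R\in\cF(N)}\frac1{N(R)}\int_{\Omega_{k(R)}}|\wh{\eta_Rg}|^2\le C(n,s)\int\frac{|g|^2}w .
$$
\end{lemma}

\begin{proof}
The cubes of $\cF(N)$ containing a point $x$ form a chain, along which $N$ increases by a factor of at least $2^s$ at each step. Therefore
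\begin{equation}\label{E:geom}
\sum_{R\in\cF(N):\ x\in R,\ N(R)\ge\lambda}\frac1{N(R)}\le\frac C\lambda,\qquad\lambda>0 .
\end{equation}
Plancherel's theorem and~\eqref{E:geom} with $\lambda=w(x)$ give the required bound for the parts $\eta_Rg\chi_{\{w\le N(R)\}}$. It remains to consider $h_R=\eta_Rg\chi_{\{w>N(R)\}}$.

Let $J$ run over the maximal dyadic cubes contained in $\Omega$, and let $2^{-l(J)}$ be the side of $J$. Then $\Omega_k$ is the union of those $J$ with $l(J)\le k$. Fix $J$ and put $l=l(J)$. By dilating and modulating a fixed bump we get a function $\phi$, supported in $\{|x|\le2^l\}$, with $|\phi|\le C|J|$ and $|\wh\phi|\ge1$ on $J$. If $k(R)\ge l$, it follows that
$$
\int_J|\wh{h_R}|^2\le\|\phi*h_R\|_{L^2}^2\le C|J|\sum_{P\in\cG_l,\ P\subset R}\Big(\int_P|h_R|\Big)^2 .
$$
Each of these cubes $P$ lies in $\cA$, because $|P|\ge1/|J|\ge\tau$. Since $N(P)\le N(R)$, inequality~\eqref{E:top} gives $(\int_P|h_R|)^2\le\tau N(P)\int_P|g|^2/w$. Thus the functions $h_R$ contribute at most
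$$
C\tau\sum_{J:\,l(J)<k_1}|J|\sum_{P\in\cG_{l(J)}}\Big(\int_P\frac{|g|^2}w\Big)\sum_{R\in\cF(N),\ R\supset P}\frac{N(P)}{N(R)} .
$$
The innermost sum is bounded by~\eqref{E:geom}, and $\tau\sum_J|J|\le1$.
\end{proof}

\begin{theorem}\label{T:single}
Let $0<s<n$, and let $w,u$ satisfy~\eqref{E:cond} for all cubes $Q$ and all $E,F\subset Q$ with $|E|=|F|>0$. Then, for $m\in X$, $\lambda>0$ and $f,g\in L^2$,
$$
|\av{T_{m(\lambda\cdot)}f,g}|\le C(n,s)A\,\|m\|_X\Big(\int\frac{|f|^2}u\Big)^{\frac12}\Big(\int\frac{|g|^2}w\Big)^{\frac12}.
$$
\end{theorem}

\begin{proof}
Condition~\eqref{E:cond} is invariant under dilations, so we may take $\lambda=1$. We may also assume that $A=1$ and that both integrals on the right equal $1$.

Choose $\zeta\in C_c^\infty(\{0<|x|<1/4\})$ with $\sum_{k\in\Z}\zeta(2^{-k}x)=1$ for $x\ne0$. Define $\varphi_k$ by $\varphi_k^\vee=2^{ks}\zeta(2^{-k}\cdot)\,m^\vee$. Since $m\in L^\infty\cap L^{n/s}$, the symmetric partial sums of $\sum_k2^{-ks}\varphi_k$ converge to $m$ boundedly and almost everywhere. Let $\eta$ be a cutoff supported in $[\frac12,\frac52]^n$ whose integer translates add up to $1$, and let $\wt\eta$ be a cutoff equal to $1$ on $[\frac14,\frac{11}4]^n$. The support of $\varphi_k^\vee$ shows that
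$$
\av{T_{\varphi_k}f,g}=\sum_{R\in\cR_k}\av{T_{\varphi_k}(\wt\eta_Rf),\eta_Rg}.
$$
Therefore
\begin{equation}\label{E:form}
|\av{T_mf,g}|\le\sum_k2^{-ks}\sum_{R\in\cR_k}\int|\varphi_k|\,|\wh{\wt\eta_Rf}|\,|\wh{\eta_Rg}| .
\end{equation}

We decompose $\varphi_k$ by a stopping time, as in the atomic decomposition of Hardy spaces. Put
$$
\varphi_k^\sharp(\xi)=\sup_z\frac{|\varphi_k(\xi+2^{-k}z)|}{(1+|z|)^{n+1}},\qquad S_k=\Big(\sum_{l\le k}(\varphi_l^\sharp)^2\Big)^{\frac12},\qquad S=\sup_kS_k .
$$
The functions $\varphi_k$ are Littlewood--Paley pieces of $(-\Delta)^{s/2}m$, and $\varphi_k^\sharp\le CM\varphi_k$ by Peetre's inequality. By the Littlewood--Paley inequality and the Fefferman--Stein vector-valued inequality, the sublinear map $(I-\Delta)^{s/2}m\mapsto S$ is bounded on $L^r$ for all $1<r<\infty$. By interpolation,
\begin{equation}\label{E:S}
\|S\|_{L^{n/s,1}}\le C\|m\|_X .
\end{equation}
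The definition also gives
\begin{equation}\label{E:slow}
S_k(\xi)\le(1+2^k|\xi-\xi'|)^{n+1}S_k(\xi'),\qquad\xi,\xi'\in\Rn .
\end{equation}
For $d\in\Z$ and $c=\frac12(1+\sqrt n)^{-n-1}$ set
$$
\gamma_k^d=2^{-d}|\varphi_k|\,\chi_{\{2^{d-1}<S_k\le2^d\}},\qquad\Omega^d=\{S>c2^d\}.
$$
Then $|\varphi_k|=\sum_d2^d\gamma_k^d$. By~\eqref{E:S} we have $\sum_d2^d|\Omega^d|^\theta\le C\|m\|_X$. In view of~\eqref{E:form}, it suffices to prove that, for each $d$, each grid $\cG$ and each $k_1$,
\begin{equation}\label{E:goal}
\sum_{k<k_1}2^{-ks}\sum_{R\in\cG_k}\int\gamma_k^d\,|\wh{\wt\eta_Rf}|\,|\wh{\eta_Rg}|\le C|\Omega^d|^\theta .
\end{equation}

We drop the index $d$. By~\eqref{E:slow}, $\gamma_k$ vanishes outside $\Omega_k$. So we may assume that $|\Omega|>0$, and only cubes of $\cA$ contribute to~\eqref{E:goal}. Given $z$, put $B=(1+|z|)^{n+1}$. By~\eqref{E:slow},
$$
\gamma_k(\xi+2^{-k}z)\le2^{-d}B\,\varphi_k^\sharp(\xi)\,\chi_{\{S_k\le2^dB\}}(\xi).
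$$
The sum of $\varphi_k^\sharp(\xi)^2$ over those $k$ with $S_k(\xi)\le2^dB$ is at most $(2^dB)^2$. This proves~\eqref{E:gamma}.

Take $N_w$ and $N_u$ from Lemma~\ref{L:maj}. By~\eqref{E:prod},
$$
2^{-k(R)s}=3^s|\Omega|^\theta N_u(R)^{-\frac12}N_w(R)^{-\frac12}.
$$
Hence the cubes of $\cF(N_w)$ contribute to~\eqref{E:goal} at most
$$
3^s|\Omega|^\theta\Big(\sum_{R\in\cA}\frac{\int\gamma_{k(R)}^2|\wh{\wt\eta_Rf}|^2}{N_u(R)}\Big)^{\frac12}\Big(\sum_{R\in\cF(N_w)}\frac{\int_{\Omega_{k(R)}}|\wh{\eta_Rg}|^2}{N_w(R)}\Big)^{\frac12},
$$
which is at most $C|\Omega|^\theta$ by Lemmas~\ref{L:square} and~\ref{L:carleson}. The remaining cubes belong to $\cF(N_u)$. For them we apply Lemma~\ref{L:square} to $g$ and Lemma~\ref{L:carleson} to $f$.
\end{proof}

\section{Summation over the frequencies}

Here we prove parts (a) and (b) of Theorem~\ref{T:two}. We may assume that $0<\ve\le1$, and in this section $\Phi=\Phi_{1,1+\ve}$. Let $\Gamma_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Call a weight \emph{simple} if it has compact support, takes finitely many values, and is not zero almost everywhere. For a simple weight $w$ let
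$$
w^{(t)}(x)=\inf\{\lambda>0:\Gamma_t*\Phi(w/\lambda)(x)\le1\}.
$$
This is the Luxemburg norm of $w$ for the probability measure $\Gamma_t(x-y)\,dy$.

The following lemma is a continuous version of the martingale embedding theorem of Nazarov, Reznikov, Treil and Volberg~\cite{NRTV}. The proof uses their Bellman function, evaluated on heat extensions in the manner of~\cite{PV}.

\begin{lemma}\label{L:embed}
Let $w$ be a simple weight, and let $h$ be a bounded function that vanishes where $w$ does. Then
$$
\int_0^\infty\!\!\int_{\Rn}\frac{|\nabla\Gamma_t*h|^2}{w^{(t)}}\,dx\,dt\le C(\ve)\int\frac{|h|^2}w .
$$
\end{lemma}

\begin{proof}
We may take $h$ real. The function $\psi(y)=y\log^{1+\ve}(e^2/y)$ increases on $(0,1]$, and $1/\psi$ is integrable there. Define $\omega$ by $\omega(0)=0$ and $\omega'(y)=1+\int_y^1dz/\psi(z)$, so that $1\le\omega'\le C$ and $\omega''=-1/\psi$. Below, $\lambda$ ranges over $(0,\|w\|_{L^\infty})$. Put
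$$
d_\lambda=\Gamma_t*\chi_{\{w>\lambda\}},\qquad Z=\int\omega(d_\lambda)\,d\lambda,\qquad H=\Gamma_t*h,\qquad B=\frac{H^2}Z .
$$
There are only finitely many distinct functions $d_\lambda$. We have
\begin{equation}\label{E:Z}
\Gamma_t*w\le Z\le C\,\Gamma_t*w\le Cw^{(t)},\qquad\int\psi(d_\lambda)\,d\lambda\le Cw^{(t)} .
\end{equation}
For the last inequality, normalize $w$ so that $w^{(t)}(x)=1$, and integrate in $\lambda$ the bound $\psi(d_\lambda)\le Cd_\lambda\log^{1+\ve}(e+\lambda)+\psi((e+\lambda)^{-2})$.

Let $\mathcal L=\Delta-\partial_t$. Then $\mathcal LH=0$ and $-\mathcal LZ=\int|\nabla d_\lambda|^2/\psi(d_\lambda)\,d\lambda$. By the Cauchy--Schwarz inequality and~\eqref{E:Z}, $|\nabla Z|^2\le Cw^{(t)}(-\mathcal LZ)$. Therefore
$$
\mathcal LB=\frac2Z\Big|\nabla H-\frac HZ\nabla Z\Big|^2+\frac{H^2}{Z^2}(-\mathcal LZ)\ge c\,\frac{|\nabla H|^2}{w^{(t)}} .
$$
As $|h|$ is at most a multiple of $w$, the quotient $H/Z$ is bounded. So $B$, $\nabla B$ and $\partial_tB$ decay rapidly in $x$, locally uniformly in $t>0$. Integration over $\Rn\times(t_0,t_1)$ now gives $\iint\mathcal LB\le\int B(x,t_0)\,dx$. This is at most $\int h^2/w$, because $H^2\le(\Gamma_t*w)\,(\Gamma_t*(h^2/w))$. Let $t_0\to0$ and $t_1\to\infty$.
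\end{proof}

\begin{lemma}\label{L:smooth}
If simple weights $w,u$ satisfy the hypothesis of Theorem~\ref{T:two}{\rm(a)}, then for every $t>0$ the pair $w^{(t)},u^{(t)}$ satisfies~\eqref{E:cond} with $C(n,\ve)A$ in place of $A$.
\end{lemma}

\begin{proof}
Let $E,F\subset Q$ with $|E|=|F|>0$. Let $Q_0$ be the cube concentric with $Q$ of measure $\max\{|Q|,t^{n/2}\}$, and let $\tau=\max\{|E|,t^{n/2}\}$. Then $1\le|Q_0|/\tau\le|Q|/|E|$. Put $Q_j=2^jQ_0$, $G_0=Q_0$ and $G_j=Q_j\setminus Q_{j-1}$ for $j\geq 1$. Let $a_j$ be the supremum of $\|w\|_{\Phi,E'}$ over all $E'\subset Q_j$ of measure $\tau$, and define $b_j$ in the same way for $u$. Both sequences are nondecreasing, and
\begin{equation}\label{E:ab}
a_jb_j\le A^2\,2^{2nj}(|Q|/|E|)^{2\theta}.
\end{equation}
The function $\mu=\Gamma_t*\chi_E/|E|$ satisfies $\mu\le Ce^{-c4^j}/\tau$ on $G_j$ and $\int_{G_j}\mu\le Ce^{-c4^j}$. So the Hardy--Littlewood rearrangement inequality gives
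$$
\int_{G_j}\Phi(w/a_j)\,\mu\le Ce^{-c4^j}.
$$
Indices with $a_j=0$ are omitted, since then $w=0$ almost everywhere on $G_j$. By the triangle inequality and the convexity of $\Phi$,
$$
w^{(t)}\le\sum_j\lambda_j\Big(1+\Gamma_t*\big(\chi_{G_j}\Phi(w/\lambda_j)\big)\Big)
$$
for any $\lambda_j>0$. Take $\lambda_j=2^{-3nj}a_j$, use $\Phi(\Lambda y)\le C\Lambda^2\Phi(y)$ for $\Lambda\ge1$, and average over $E$. We obtain $\av{w^{(t)}}_E\le C\sum_j2^{-3nj}a_j$. Likewise $\av{u^{(t)}}_F\le C\sum_l2^{-3nl}b_l$. It remains to multiply these bounds and to estimate $a_jb_l$ by~\eqref{E:ab} at the index $\max\{j,l\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}, parts {\rm(a)} and {\rm(b)}]
By duality it suffices to prove
\begin{equation}\label{E:bil}
|\av{T_\si f,g}|\le CAK(\si)\Big(\int\frac{|f|^2}u\Big)^{\frac12}\Big(\int\frac{|g|^2}w\Big)^{\frac12}
\end{equation}
for $f,g\in L^2$ such that both integrals are finite. Choose a radial function $\rho\in C_c^\infty(\Rn\setminus\{0\})$ with
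$$
\int_0^\infty\rho(\sqrt t\,\xi)\,4\pi^2|\xi|^2e^{-8\pi^2t|\xi|^2}\,dt=1,\qquad\xi\ne0,
$$
and put $\si_t=\si\,\rho(\sqrt t\,\cdot)$. By Plancherel's theorem,
\begin{equation}\label{E:repr}
\av{T_\si f,g}=\sum_{j=1}^n\int_0^\infty\av{T_{\si_t}(\partial_j\Gamma_t*f),\partial_j\Gamma_t*g}\,dt .
\end{equation}
By~\eqref{E:loc}, each $\si_t$ is a dilate of a function whose norm in $X$ is at most $CK(\si)$.

In case (a), an approximation in $L^2$ allows us to assume that $f$ is bounded and vanishes outside a bounded set $G$ on which $u$ and $1/u$ are bounded. Replacing $u$ by $2^{\lfloor\log_2u\rfloor}\chi_G$ preserves~\eqref{E:bump} and at most doubles $\int|f|^2/u$. We treat $g$ and $w$ in the same way, so that both weights become simple. By Lemma~\ref{L:smooth}, we can apply Theorem~\ref{T:single} to the integrand in~\eqref{E:repr} with the weights $w^{(t)},u^{(t)}$. The Cauchy--Schwarz inequality in $t$ and Lemma~\ref{L:embed} then give~\eqref{E:bil}.

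In case (b) we apply Theorem~\ref{T:single} with the weights $w$ and $1/w$. Both belong to $A_2$. In place of Lemma~\ref{L:embed} we use the classical weighted Littlewood--Paley inequality $\int_0^\infty\|\nabla\Gamma_t*h\|_{L^2(v)}^2\,dt\le C\|h\|_{L^2(v)}^2$, valid for $v\in A_2$.
\end{proof}

\section{Extrapolation}

We now pass from Theorem~\ref{T:two} to the positive part of Theorem~\ref{T:main}. By monotone convergence, we may assume in~\eqref{E:main} that $w$ is bounded, compactly supported, and not zero almost everywhere. We shall use that
\begin{equation}\label{E:inv}
\Phi_{q,\beta}^{-1}(t)\approx t^{1/q}\log^{-\beta/q}(e+t),\qquad t\ge1 .
\end{equation}
The number $\ve>0$ will be small, depending on $p$, $\theta$ and $\beta$.

\begin{proof}[Proof of~\eqref{E:main} for $p=2$ and of Corollary~\ref{C:line}]
Let $\Phi_0=\Phi_{1/(2\theta),0}$ if $\theta<1/2$, let $\Phi_0=\Phi_{1,1+\ve}$ if $\theta\ge1/2$, and put $\cM=M_{\Phi_0}$. In both cases $\Phi_0(t^{2\theta}y)\le t\,\Phi_0(y)$ for $0<t\le1$. Hence, for $E\subset Q$,
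$$
\|w\|_{\Phi_{1,1+\ve},E}\le C\|w\|_{\Phi_0,E}\le C(|Q|/|E|)^{2\theta}\inf_Q\cM w .
$$
Thus the pair $(w,1/\cM w)$ satisfies~\eqref{E:bump}, and Theorem~\ref{T:two} gives
\begin{equation}\label{E:p2}
\int|T_\si f|^2w\le CK(\si)^2\int|f|^2\cM w .
\end{equation}
This is the case $p=2$.

Now let $1/p=1/2+\theta<1$ and $\|f\|_{L^p}=1$. For $u=|f|^{2-p}$ we have $\cM u=(M|f|^p)^{2\theta}$. Since~\eqref{E:bump} is symmetric, it holds for the pair $(1/\cM u,u)$, and so
$$
\|(M|f|^p)^{-\theta}\,T_\si f\|_{L^2}\le CK(\si).
$$
The weak type $(1,1)$ of $M$ gives $\|(M|f|^p)^\theta\|_{L^{1/\theta,\infty}}\le C$. The corollary follows from H\"older's inequality in Lorentz spaces.
\end{proof}

For $p>2$ we follow the duality argument of~\cite{CP}. It uses two known facts, see~\cite[Chapter 5]{CMP}. First, if Young functions satisfy $\Phi_1^{-1}(t)\Phi_2^{-1}(t)\le C\Phi_0^{-1}(t)$ for large $t$, then $M_{\Phi_0}(h_1h_2)\le CM_{\Phi_1}h_1\,M_{\Phi_2}h_2$. Second, by a theorem of P\'erez~\cite{P2}, $M_{\Phi_1}$ is bounded on $L^a$, $1<a<\infty$, if $\int_1^\infty\Phi_1(t)t^{-a-1}dt<\infty$.

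\begin{proof}[Proof of~\eqref{E:main} for $p>2$]
Let $a=(p/2)'=1/(2\delta)$. Take a Young function with $\Phi_1(t)\approx t^a\log^{-1-\ve}t$ for large $t$, and let $\Phi_2(t)=\Phi_{q,\beta}(t^{p/2})$. For large $t$,
$$
\Phi_1^{-1}(t)\Phi_2^{-1}(t)\approx t^{2\delta+\frac2{pq}}(\log t)^{2\delta(1+\ve)-\frac{2\beta}{pq}} .
$$
In row IV this is at most $t^{2\theta}$, because $\beta(\theta-\delta)>\delta$. In row V it is at most $t\log^{-1-\ve}t$, because $2\beta/p>2-2/p=1+2\delta$. So $\cM(hw^{2/p})\le CM_{\Phi_1}h\,(M_{q,\beta}w)^{2/p}$. For $h\ge0$ with $\|h\|_{L^a}=1$, inequality~\eqref{E:p2} and H\"older's inequality yield
$$
\int|T_\si f|^2w^{\frac2p}h\le CK(\si)^2\Big(\int|f|^pM_{q,\beta}w\Big)^{\frac2p}.
$$
Take the supremum over $h$.
\end{proof}

For $p<2$ we construct a pair of weights adapted to both $w$ and $f$.

\begin{proof}[Proof of~\eqref{E:main} for $p<2$]
Write $\Phi=\Phi_{q,\beta}$, $W=M_\Phi w$ and $b=1/\delta>2$. Normalize $f$ so that $\int|f|^pW=1$, and put
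$$
v=(|f|^pW)^\delta\,W^{-1/p}.
$$
Since $2/p-2\delta=1$, we have $\int|f|^2v^{-2}=\int v^bW^{b/p}=1$. We shall find $H>0$ such that $\|H\|_{L^b}\le C$ and the pair $(w^{2/p}H^{-2},v^2)$ satisfies~\eqref{E:bump} with $A\le C$. Then H\"older's inequality and Theorem~\ref{T:two} give the desired bound
$$
\|w^{1/p}\,T_\si f\|_{L^p}\le\|H\|_{L^b}\,\|w^{1/p}H^{-1}T_\si f\|_{L^2}\le CK(\si).
$$

Every cube $Q$ lies in some $R\in\cR$ with $|R|\le6^n|Q|$. So it suffices to check~\eqref{E:bump} on cubes of $\cR$, and we may discard those on which $w$ vanishes almost everywhere. For the other cubes define $l(R)\in\Z$ by $2^{l(R)-1}<\|w\|_{\Phi,R}\le2^{l(R)}$. With $Y_l=1+\Phi(2^{-l}w)$ we have
\begin{equation}\label{E:Y}
\av{Y_{l(R)}}_R\le2,\qquad W>2^{l(R)-1}\ \text{ on }R .
\end{equation}
Fix $r\in(2,b)$. For integers $j\ge0$ put
$$
a_j(R)=\sup\big\{\av{v^r}_F^{1/r}:F\subset R,\ |F|\ge2^{-j}|R|\big\},\qquad a_{j,l}=\sup_{R:\,l(R)=l}a_j(R)\chi_R ,
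$$
and define $H$ by
$$
H^b=e^{-|x|}+\sum_{j\ge0}2^{-j}(1+j)^{-1-\ve}\sum_{l\in\Z}2^{lb/p}\,a_{j,l}^b\,Y_l .
$$

\emph{The norm of $H$.} Let $v_l=v\chi_{\{W>2^{l-1}\}}$. If $l(R)=l$ and $a_j(R)>\lambda$, then $v=v_l$ on $R$ and
$$
\int_{R\cap\{v_l>\lambda/2\}}v_l^r\ge2^{-j-1}\lambda^r|R| .
$$
Such cubes have bounded size, and in each grid the maximal ones are disjoint. By~\eqref{E:Y},
$$
\int_{\{a_{j,l}>\lambda\}}Y_l\le C2^j\lambda^{-r}\int_{\{v_l>\lambda/2\}}v_l^r .
$$
Integration against $\lambda^{b-1}d\lambda$ gives $\int a_{j,l}^bY_l\le C2^j\int v_l^b$. Since $\sum_l2^{lb/p}v_l^b\le Cv^bW^{b/p}$, we conclude that $\|H\|_{L^b}\le C$.

\emph{Condition~\eqref{E:bump}.} Abbreviate $\|\cdot\|_{\Phi_{1,1+\ve},E}$ to $\|\cdot\|_E$. Let $E,F\subset R$ satisfy $2^{-j}|R|\le|E|=|F|<2^{1-j}|R|$, and let $l=l(R)$. We have to show that
$$
\Pi:=\|w^{2/p}H^{-2}\|_E\,\|v^2\|_F\le C2^{2j\theta}.
$$
As $r>2$, we have $\|v^2\|_F\le Ca_j(R)^2$. Put
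$$
\alpha=\frac2{pq}-2\delta\in(0,1],\qquad\kappa=\frac{2\beta}{pq},\qquad z=\max\{1,2^{-j}Y_l\}.
$$
Then $\av z_E\le3$ by~\eqref{E:Y}. Keep only the term $(j,l)$ in the definition of $H$, and use $2^{-l}w\le\Phi^{-1}(Y_l)$, \eqref{E:inv} and $1\le Y_l\le2^jz$. On $R$ this gives
\begin{align*}
a_j(R)^2\,w^{2/p}H^{-2}&\le C2^{2j\delta}(1+j)^{2\delta(1+\ve)}\,Y_l^\alpha\log^{-\kappa}(e+Y_l)\\
&\le C2^{\frac{2j}{pq}}(1+j)^{2\delta(1+\ve)}\,z^\alpha(1+j+\log z)^{-\kappa}.
\end{align*}

In row I we have $\alpha<1$, so $\|z^\alpha\|_E\le C$. Hence $\Pi\le C2^{2j\theta}(1+j)^{2\delta(1+\ve)-2\beta\theta}$. This suffices because $\beta\theta>\delta$.

In rows II and III we have $\alpha=1$ and $\kappa=2\beta/p\ge1+\ve$. Thus
$$
(1+j+\log z)^{-\kappa}\le(1+j)^{1+\ve-\kappa}(1+\log z)^{-1-\ve},
$$
while $\|z(1+\log z)^{-1-\ve}\|_E\le C$. Since $1+2\delta=2/p$, we get
$$
\Pi\le C2^{\frac{2j}p}(1+j)^{\frac2p(1+\ve-\beta)} .
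$$
This suffices in row II because $\beta>1$, and in row III because $\theta>1/p$.
\end{proof}

\section{Sharpness}

It remains to prove Theorem~\ref{T:two}(c) and the negative part of Theorem~\ref{T:main}. As in~\cite{GHHN,Sl}, we use symbols with random signs.

Suppose that the functions $m_j$ are supported in $\{|\xi|\le1/10\}$ and that $\lambda_j\ge2^{-j}$. Then, for finite sums over $j\in\Z$,
\begin{equation}\label{E:sum}
\si(\xi)=\sum_jm_j\big(\lambda_j(\xi-2^je_1)\big)\quad\text{satisfies}\quad K(\si)\le C\max_j\|m_j\|_X .
\end{equation}
Indeed, only the terms with $|j-l|\le1$ contribute to $\wh\Psi\si(2^l\cdot)$, and~\eqref{E:dil} applies to them.

Fix a real Schwartz function $\phi$ such that $\wh\phi$ is supported in $\{|\xi|\le1/10\}$ and $\phi\ge1$ on the unit ball. Put $\phi_y=(1+|y|)^{-s}\phi(\cdot-y)$. For finite sums with independent random signs and any $1\le r<\infty$,
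\begin{equation}\label{E:rand}
\mathbb E\,\Big\|\sum_y\pm c_y\wh{\phi_y}\Big\|_X^r\le C_r\|c\|_{\ell^2}^r .
\end{equation}
To see this, note that the functions $(1+|y|)^{-s}(1+4\pi^2|x+y|^2)^{s/2}\phi(x)$ form a bounded subset of the Schwartz class. Hence $|(I-\Delta)^{s/2}\wh{\phi_y}(\xi)|\le C(1+|\xi|)^{-2n}$ uniformly in $y$. We may assume that $r>n/s$. Then $\|h\|_{L^{n/s,1}}\le C\|(1+|\xi|)^nh\|_{L^r}$, and Khintchine's inequality gives~\eqref{E:rand}.

\begin{proof}[Proof of Theorem~\ref{T:two}{\rm(c)}]
Let $F$ and $E=F+y$ be cubes of side $\ell$ in $Q$. Choose $j$ with $\frac1{16}<2^j\ell\sqrt n\le\frac18$, and let $\si$ be the symbol with kernel
$$
\si^\vee(x)=(1+2^j|y|)^{-s}\,2^{jn}\phi(2^j(x-y))\,e^{2\pi i2^j(x_1-y_1)} .
$$
Then $K(\si)\le C$ by~\eqref{E:sum} and~\eqref{E:rand}. The real part of $\si^\vee$ is at least $c(|E|/|Q|)^\theta/|E|$ on $E-F$. For $f=\min\{u,N\}\chi_F$, inequality~\eqref{E:two} therefore gives
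$$
(|E|/|Q|)^{2\theta}\av f_F^2\int_Ew\le CA^2\int_Ff .
$$
Divide by $\int_Ff$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of the negative part of Theorem~\ref{T:main}]
Assume that~\eqref{E:main} holds with $\beta=\beta_0$. In each case we reach a contradiction by averaging over the signs.

\emph{Rows I and II.} For $k\ge1$ let $B_k$ be the open ball centered at $2^ke_1$, of radius $1$ in row I and of radius $4^{-k-2}$ in row II. Let
$$
w=\sum_{k\ge1}t_k\chi_{B_k},\qquad\text{where }\ \Phi_{q,\beta}(t_k)\,|B_k|=2^{kn}.
$$
Let $Q$ be a cube containing $x$. On the balls with $2^k\le4(1+|x|)$ we have $\Phi_{q,\beta}(w)\le C(1+|x|)^{3n}$. Any other ball that meets $Q$ satisfies $2^{kn}\le C|Q|$. Hence $\av{\Phi_{q,\beta}(w)}_Q\le C(1+|x|)^{3n}$, and so
\begin{equation}\label{E:poly}
M_{q,\beta}w(x)\le C(1+|x|)^{3n}.
\end{equation}
Fix a Schwartz function $f_0$ such that $\wh{f_0}$ equals $1$ for $|\xi|\le1/10$ and vanishes for $|\xi|\ge1/2$.

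In row I, \eqref{E:inv} gives $t_k\approx2^{ksp}k^{-p\delta}$. Take a finite sum $\si=\sum_k\pm c_k\wh{\phi_{2^ke_1}}(\cdot-e_1)$ and $f=e^{2\pi ix_1}f_0$. Then $\mathbb E|T_\si f|^p\ge c|c_k|^p2^{-ksp}$ on $B_k$. By~\eqref{E:sum}, \eqref{E:rand} and~\eqref{E:poly},
$$
\sum_k|c_k|^pk^{-p\delta}\le C\|c\|_{\ell^2}^p .
$$
Since $1/p=1/2+\delta$, this forces $(k^{-\delta})\in\ell^{1/\delta}$, which is false.

In row II we have $t_k|B_k|\approx2^{kn}/k$ and $sp=n$. For $1\le\nu\le N$ let $I_\nu=\Z\cap(2^\nu,2^{\nu+1}]$ and
$$
m_\nu=2^{-\nu/2}\sum_{k\in I_\nu}\pm\wh{\phi_{2^ke_1}},\qquad P_\nu(x)=2^{-\nu/2}\sum_{j\in I_\nu}e^{2\pi i2^jx_1}.
$$
Take $\si=\sum_\nu\sum_{j\in I_\nu}m_\nu(\cdot-2^je_1)$ and $f=f_0\sum_\nu P_\nu$, so that $T_\si f=\sum_\nu m_\nu^\vee P_\nu$. If $j,k\in I_\nu$, then $j<2k$, and therefore $|P_\nu|\ge c2^{\nu/2}$ on $B_k$. It follows that $\mathbb E|T_\si f|^p\ge c2^{-kn}$ on $B_k$, and
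$$
\mathbb E\int|T_\si f|^pw\ge c\sum_{\nu=1}^N\sum_{k\in I_\nu}\frac1k\ge cN .
$$
On the other hand, $\sum_\nu P_\nu$ has $L^2$ norm $N^{1/2}$ on each unit cube. So~\eqref{E:poly} gives $\int|f|^pM_{q,\beta}w\le CN^{p/2}$. By~\eqref{E:sum} and~\eqref{E:rand}, for every $r\ge p$,
$$
\mathbb E\,K(\si)^p\le C\Big(\sum_\nu\mathbb E\|m_\nu\|_X^r\Big)^{p/r}\le C_rN^{p/r}.
$$
Thus $N\le C_rN^{p/2+p/r}$ for all $N$. As $p<2$, this is false for large $r$.

\emph{Rows III, IV and V.} Let $w$ be the characteristic function of the unit ball. By~\eqref{E:inv},
$$
M_{q,\beta}w\le CV^{-1/q},\qquad V(x)=(2+|x|)^n\log^{-\beta}(2+|x|).
$$
Fix a smooth function $g$, supported in the unit ball, with $\wh g\ne0$ on $\{|\xi|\le3\}$. Since $K(\overline\si)\approx K(\si)$ by~\eqref{E:loc}, duality in~\eqref{E:main} gives $\|V^{1/(pq)}T_\si g\|_{L^{p'}}\le CK(\si)$. If $\si$ is supported in $\{|\xi|\le2\}$, then $K(\si/\wh g)\le CK(\si)$. For such $\si$ we obtain
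\begin{equation}\label{E:dual}
\int|\si^\vee|^{p'}\,V^{\frac{p'}{pq}}\le CK(\si)^{p'} .
\end{equation}

In row IV with $p>2$, take a finite sum $\si=\sum_{y\in\Z^n}\pm c_y\wh{\phi_y}(\cdot-e_1)$, and integrate in~\eqref{E:dual} over the balls $\{|x-y|<1/2\}$. Since $1/(pq)=\theta-\delta$ and $\beta(\theta-\delta)=\delta$, we get
$$
\sum_y|c_y|^{p'}\big((2+|y|)^n\log(2+|y|)\big)^{-\delta p'}\le C\|c\|_{\ell^2}^{p'} .
$$
As $1/p'=1/2+\delta$, this forces $\sum_y((2+|y|)^n\log(2+|y|))^{-1}<\infty$, which is false.

In rows III and V we have $q=1$. Take $\si(\xi)=\sum_{j=1}^N\pm\wh\phi\big(2^{k_j}(\xi-2^{-j}e_1)\big)$ with integers $k_j\ge j$. Then $K(\si)\le C$ by~\eqref{E:sum}. Let $n_k$ be the number of indices $j$ with $k_j=k$. By Khintchine's inequality, $\mathbb E|\si^\vee(x)|^{p'}\ge c\,(2^{-kn}n_k^{1/2})^{p'}$ for $2^{k-1}<|x|<2^k$. So~\eqref{E:dual} gives
$$
\sum_{k\ge1}n_k^{p'/2}\,k^{-\beta p'/p}\le C,
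$$
with $C$ independent of $N$. In row V, where $\beta=p-1$, choose $k_j=j$; the sum becomes $\sum_{k\le N}1/k$. In row III, where $\beta=p/2$, let $k_j$ be the least power of $2$ that is at least $j$. Then $n_k\ge k/2$ whenever $k\le N$ is a power of $2$. In both cases the sum is at least $c\log N$, a contradiction.
\end{proof}

\end{document}
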